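\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\defect}{def}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\hw}{\hat\omega}

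\title[Isogeny leaves and extremal Chern numbers]{Isogeny leaves and extremal Chern numbers of families of Barsotti-Tate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hodge bundle of a Barsotti-Tate group over a projective variety in characteristic $p$ need not be nef, but the sum of its Frobenius roots has non-negative Schur numbers. We show that the vanishing of these numbers is governed by the Newton stratification. In dimension at least two, a family with ample Hodge line bundle and extremal Chern numbers has constant Newton polygon. For an Abelian scheme, the vanishing of a single Schur number passes to the general isogeny leaf.

In particular all Schur numbers are strictly positive if the variation up to isogeny is maximal. This is an analogue of the Fulton-Lazarsfeld theorem. We also bound the Newton strata of a Shimura variety of Hodge type in which equality can occur.
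\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. Let $X\neq 0$ be a Barsotti-Tate group over a projective variety $Z$ of dimension $d$. We write $\omega$ for its Hodge bundle and $Z^\circ\subset Z$ for its open Newton stratum.

By Oort \cite{oort04}, a Newton stratum of the moduli space of Abelian varieties is almost the product of a quasi-affine central leaf and a complete isogeny leaf. Hamacher \cite{hamacher} constructs this structure in the presence of crystalline Tate tensors and deduces the dimensions of the strata and of the leaves. Here we ask whether the isogeny leaves can be recognised from the Chern numbers of a family. In characteristic zero, Shimura curves are recognised in this way, by equality in Arakelov's inequality \cite{VZ}.

In characteristic zero the Hodge bundle is nef \cite{griffiths}, so its Schur numbers are non-negative \cite{FL}, \cite{DPS}. In characteristic $p$ nefness fails, as Moret-Bailly showed \cite{MB81}. We replace $\omega$ by the formal sum $\hw=\omega+\omega^{(1/p)}+\omega^{(1/p^2)}+\cdots$. Its Chern classes are defined by
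\[
\ch_j(\hw)=\frac{\ch_j(\omega)}{1-p^{-j}}\qquad (j\geq 1).
\]
For a partition $\lambda$ of $d$ put
\[
n_\lambda(Z)=\int_Z\det\bigl(c_{\lambda_i-i+j}(\hw)\bigr)_{i,j}.
\]
We use the same notation for subvarieties of $Z$. Our starting point is that $n_\lambda(Z)\geq0$ (Corollary~\ref{cor nonneg}). For each $\lambda$ there is a family of mutually isogenous Abelian varieties for which $n_\lambda$ is the only non-zero number (Example~\ref{ex MB}). The subject of this paper is the case of equality.

\subsection{Results on Barsotti-Tate groups}

\begin{theorem}\label{thm rigid}
Assume that $d\geq2$ and that $\det\omega$ is ample. If $n_\lambda(Z)\neq0$ for only one partition $\lambda$, then the Newton polygon of $X$ is constant. If moreover $X=A[p^\infty]$ for an Abelian scheme $A$, then $A$ is isogenous to a constant Abelian scheme over an alteration of $Z$.
\end{theorem}

For a surface the inequalities $n_\lambda\geq0$ read
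\begin{equation}\label{eq surface}
-\frac{1}{p-1}\,c_1(\omega)^2\ \leq\ c_2(\omega)\ \leq\ \frac{p}{p-1}\,c_1(\omega)^2,
\end{equation}
and the theorem applies when either one is an equality. For a principally polarised Abelian scheme over a threefold one has $n_{(3)}=n_{(1,1,1)}$, and $n_{(3)}\geq 0$ reads
\begin{equation}\label{eq threefold}
c_3(\omega)\ \geq\ -\frac{p}{2(p-1)^2}\,c_1(\omega)^3 .
\end{equation}
Thus a complete threefold in $\mathcal A_g$ with equality in \eqref{eq threefold} lies in a single isogeny class.

Tsuzuki \cite{tsuzuki} proves constancy of Newton polygons under a condition on the base, namely over Abelian varieties. In Theorem~\ref{thm rigid} the base is arbitrary.

\subsection{Application to Abelian schemes and Shimura varieties}

Let $A$ be an Abelian scheme over $Z$. By a \emph{general isogeny leaf} we mean a maximal complete subvariety of the open Newton stratum through a general point; see Lemma~\ref{lem fibration} and the paragraph after it. The following theorem applies to each inequality separately.

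\begin{theorem}\label{thm leaf}
Let $X=A[p^\infty]$, or more generally let $X$ be a Barsotti-Tate group over $Z$ with the same open Newton stratum as $A[p^\infty]$. Let $Y$ be a general isogeny leaf. If $n_\lambda(Z)=0$, then $n_\kappa(Y)=0$ for every partition $\kappa\subseteq\lambda$ of $\dim Y$.

In particular, if the general isogeny leaves are points, then $n_\lambda(Z)>0$ for all $\lambda$.
\end{theorem}

So maximal variation up to isogeny plays the role that ampleness plays in the theorem of Fulton and Lazarsfeld. For $d=1$ one recovers the positivity of the height of a non-isotrivial family \cite{MB85}.

Now let $p>2$ and $k=\overline\FF_p$. Let $\mathscr S_{G,0}$ be the special fibre of a Shimura variety of Hodge type with hyperspecial level and cocharacter $\mu$, with its Abelian scheme. For a Newton stratum $\mathscr S_{G,0}^{\mathbf b}$, let $\overline\nu(\mathbf b)$ be the Newton point and $\defect(\mathbf b)$ the defect. Let $\rho$ be the half-sum of the positive roots. Let $\iota(\lambda)$ be the smallest size of a partition not contained in $\lambda$.

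\begin{corollary}\label{cor shimura}
Let $Z\subset\mathscr S_{G,0}$ be a complete subvariety whose generic point lies in $\mathscr S_{G,0}^{\mathbf b}$. If $n_\lambda(Z)=0$, then
\[
\langle\rho,\mu-\overline\nu(\mathbf b)\rangle-\tfrac12\defect(\mathbf b)\ \geq\ \iota(\lambda).
\]
\end{corollary}

Earlier work on positivity in characteristic $p$ includes the effectivity of Chern classes of Hodge bundles on the whole Shimura variety \cite{EvdG}, \cite{CG} and criteria for nefness of automorphic line bundles \cite{yang}. These results do not concern Chern numbers of higher degree on arbitrary subvarieties.

\subsection{Overview}
In section~\ref{sect prelim} we approximate $c(\hw)$ by Segre classes of quotients of the Dieudonn\'e module. These quotients are modules over the Witt vectors, so the usual positivity theory of vector bundles does not apply to them. Section~\ref{sect segre} proves a substitute from the hard Lefschetz theorem. In section~\ref{sect wronski} we show that Wronskians of cyclic vectors vanish wherever the Newton polygon jumps. This gives the strictness, and the theorems follow in section~\ref{sect proofs}.

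Several ideas are borrowed. The use of hard Lefschetz goes back to Bloch and Gieseker \cite{BG}. The square of the Vandermonde determinant on a multiprojective bundle is used by Larson and Stapledon \cite{LS}. Fulger and Murayama \cite{FM} obtain strict Schur positivity by twisting with an exceptional divisor. Reading Newton polygons from a cyclic vector is the Cayley-Hamilton method of Oort \cite{oort00}.

Two things are not proved here. We do not prove a converse to Theorem~\ref{thm leaf}. Also, we only treat the numbers $n_\lambda$. They give all linear inequalities valid for arbitrary Abelian schemes, but in the presence of a principal polarisation or other tensors there may be further ones.

\section{Preliminaries}\label{sect prelim}

\subsection{Schur polynomials}
Cohomology is $\ell$-adic with $\ell\neq p$, and Tate twists are omitted. For a total class $c=1+c_1+c_2+\cdots$ put $s_\lambda(c)=\det(c_{\lambda_i-i+j})$, and define $s_{\lambda/\kappa}(c)$ likewise. Write $\lambda'$ for the transposed partition. We use the following facts from \cite{macdonald}~I.5.
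\begin{enumerate}
\item[(S1)] $s_\lambda(c\tilde c)=\sum_{\kappa\subseteq\lambda}s_\kappa(c)s_{\lambda/\kappa}(\tilde c)$. If $R$ is a rectangle, then $s_{R/\kappa}$ is the Schur polynomial of the complement of $\kappa$ in $R$.
\item[(S2)] If $\kappa\subseteq\lambda$ and $m\geq|\lambda|$, then $s_{\lambda/\kappa}((1+x)^m)$ and $s_{\lambda/\kappa}((1-x)^{-m})$ are positive integer multiples of $x^{|\lambda|-|\kappa|}$.
\item[(S3)] $c_1s_\kappa$ is the sum of the $s_\lambda$ with $\lambda\supset\kappa$ and $|\lambda|=|\kappa|+1$. The class $c_jc_1^{m-j}$ is a combination with positive coefficients of all $s_\lambda$ with $|\lambda|=m$ and $\lambda_1\geq j$.
\end{enumerate}

\subsection{Witt bundles}
Let $Z^\perf$ be the perfection of $Z$ and $\sigma$ its Frobenius. It has the same cohomology as $Z$, and $\Pic(Z^\perf)=\Pic(Z)[1/p]$. For a vector bundle $E$ on it, $\ch_j(\sigma^*E)=p^j\ch_j(E)$.

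\begin{definition}
A \emph{Witt bundle} on $Z$ is a Zariski sheaf $K$ of $W(\Ocal)$-modules on perfect $Z$-schemes, with a finite filtration $K=K^0\supset\dots\supset K^l=0$ whose graded pieces are vector bundles on $Z^\perf$. Its rank and Chern classes are those of $\bigoplus\gr^iK$.
\end{definition}

The group $\GG_m$ acts on $K$ through Teichm\"uller representatives. So we can twist $K$ by a line bundle $\Lcal$ on $Z^\perf$; we write $K\otimes\Lcal$. Let $r$ be the rank. Locally on $Z$, choose sections $e_1,\dots,e_r$ lifting bases of the graded pieces. Then $(a_i)\mapsto\sum[a_i]e_i$ is a $\GG_m$-equivariant bijection from perfect affine $r$-space to $K$. In general it is not additive.

Hence $K$ is a perfect scheme, and
\[
\pi\colon\PP(K)=(K\setminus 0)/\GG_m\longrightarrow Z^\perf
\]
is Zariski locally a product with the perfection of $\PP^{r-1}$. It carries a relatively ample line bundle $\Ocal(1)$, whose class we call $\zeta$. By \cite{BS}~\S3, $\PP(K)$ is the perfection of a projective variety.

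The ring $H^*(\PP(K))$ is free over $H^*(Z)$ with basis $1,\zeta,\dots,\zeta^{r-1}$. Let $\pi_*$ be the coefficient of $\zeta^{r-1}$. We integrate over $\PP(K)$ by $\int_Z\pi_*$, which is a positive rational multiple of the integral over any projective model. The same applies to fibre powers of $\PP(K)$.

The bundle $\gr^iK\otimes\Ocal(1)$ has a nowhere vanishing section on $\PP(K^i)\setminus\PP(K^{i+1})$. These sets stratify $\PP(K)$, so the product of the top Chern classes of these bundles is zero. That is, $\sum c_i(K)\zeta^{r-i}=0$, and as for vector bundles we get
\begin{equation}\label{eq segre}
\sum_{j\geq0}\pi_*\zeta^{r-1+j}=c(K)^{-1}.
\end{equation}

A \emph{cone} in $K$ is a closed $\GG_m$-stable subset. A \emph{test section} $(C,\Lcal,v)$ of $K$ consists of a smooth connected projective curve $C$ with a morphism to $Z$, a line bundle $\Lcal$ on $C^\perf$, and a non-zero section $v$ of $K\otimes\Lcal$ over $C^\perf$. It makes sense to ask whether $v$ meets a given cone. A curve in $\PP(K)$ gives a nowhere vanishing test section with $\deg\Lcal=\zeta\cdot C$.

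\subsection{Dieudonn\'e modules}
Let $h$ be the height of $X$. For a perfect ring $R$ over $Z$, let $M(R)$ be the contravariant Dieudonn\'e crystal of $X$ evaluated on $W(R)$ \cite{BBM}. It is a projective $W(R)$-module of rank $h$. It has a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$ with $FV=VF=p$, and $VM/pM=\omega$.

Put $\bar M=M/pM$. The kernel of $F\colon\sigma^*\bar M\to\bar M$ is isomorphic to its cokernel, so $[\sigma^*\bar M]=[\bar M]$. It follows that
\begin{equation}\label{eq flat}
\ch_j(\bar M)=0,\qquad \ch_j(M/VM)=-\ch_j(\omega)\qquad(j\geq1).
\end{equation}
The Hodge bundle of the dual group $X^\vee$ is dual to $M/VM$. So replacing $X$ by $X^\vee$ exchanges $n_\lambda$ and $n_{\lambda'}$. It does not change $Z^\circ$.

Choose an ample line bundle $\Hcal$ on $Z$ such that $\bar M$ is a subbundle of a sum of copies of $\Hcal$. For $n\geq1$ put
\[
K_n=(M/p^nV^nM)\otimes\Hcal^{-1/p^n}.
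\]

\begin{lemma}\label{lem Kn}
The sheaf $K_n$ is a Witt bundle of rank between $nh$ and $2nh$.
\begin{enumerate}
\item Every test section $(C,\Lcal,v)$ of $K_n$ satisfies $\deg\Lcal\geq0$.
\item As $n\to\infty$, the class $c(K_n)^{-1}$ converges to $c(\hw)$, coefficientwise as a polynomial in $c_1(\Hcal)$ and the $\ch_j(\omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $M/p^nV^nM$ by the $V^iM$ and then by the $p^iV^nM$, for $0\leq i\leq n$. The graded pieces are the $\sigma^{-i*}(M/VM)$ with $0\leq i<n$, and $n$ copies of $\sigma^{-n*}\bar M$. The twist changes the Chern character by $O(np^{-n})$. So (2) follows from \eqref{eq flat}.

The map $F^n\colon M/p^nV^nM\to M/p^{2n}M$ is injective and $\sigma^n$-linear. Thus $F^nv$ is a non-zero section of $(M/p^{2n}M)\otimes\Hcal^{-1}\otimes\Lcal^{p^n}$. Its leading term for the $p$-adic filtration is a non-zero section of $\bar M\otimes\Hcal^{-1}\otimes\Lcal^{p^n}$. Hence $\Lcal^{p^n}$ has a non-zero section, which gives (1).
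\end{proof}

\section{Positivity for Witt bundles}\label{sect segre}

\subsection{A Lefschetz lemma}
Call a variety a \emph{homology manifold} if its dualising complex with $\FF_\ell$-coefficients is a shift of the constant sheaf. This holds if its perfection is locally the perfection of a smooth variety. A projective homology manifold satisfies Poincar\'e duality, the weak Lefschetz theorem, and the hard Lefschetz theorem (\cite{BBD}~5.4.10, after spreading out).

A general hyperplane section of a projective homology manifold is again one. Indeed, the universal hyperplane section is smooth over the variety, and duality commutes with passage to a general fibre \cite{deligne}.

\begin{lemma}\label{lem lefschetz}
Let $P$ be a projective homology manifold of dimension $2b+s$. Let $0\leq t<s$, and let $\Sigma\subset P$ be closed of dimension less than $t$. Let $L_1,\dots,L_s\in\Pic(P)_\QQ$. Assume that $L_1,\dots,L_t$ are ample, and that $L_{t+1},\dots,L_s$ are ample on every closed subvariety disjoint from $\Sigma$. Then the pairing
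\[
(\alpha,\beta)\longmapsto\int_P\alpha\beta\,L_1\cdots L_s
\]
on $H^{2b}(P)$ is non-degenerate.
\end{lemma}
\begin{proof}
We may scale the $L_i$. A general complete intersection $P'$ of $L_1,\dots,L_t$ is a homology manifold disjoint from $\Sigma$. Its dimension is $2b+e$ with $e=s-t>0$. By weak Lefschetz, $H^{2b}(P)=H^{2b}(P')$.

The bundle $E=\bigoplus_{i>t}L_i$ is ample on $P'$. By Poincar\'e duality it suffices to show that multiplication by $c_e(E)$ is injective on $H^{2b}(P')$. We argue as in \cite{BG}. Let $\xi$ be the ample tautological class on the bundle of rank one quotients of $E$. This is a homology manifold of dimension $2b+2e-1$. If $\alpha c_e(E)=0$, then $\xi$ kills
\[
\alpha\cdot\bigl(\xi^{e-1}-c_1(E)\xi^{e-2}+\dots\pm c_{e-1}(E)\bigr).
\]
This class has degree $2b+2e-2$, so it is zero by hard Lefschetz. Hence $\alpha=0$.
\end{proof}

\subsection{Schur polynomials in Segre classes}
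The next proposition only asks for extra positivity outside a cone of large codimension. This is what section~\ref{sect wronski} will provide.

\begin{proposition}\label{prop schur}
Let $Z$ be a projective variety of dimension $d\geq1$, let $K$ be a Witt bundle on $Z$, and let $\delta\in\Pic(Z)_\QQ$. Let $\Sigma\subset K$ be a cone which contains the zero section and has codimension at least $2d^2$ in every fibre. Assume that every test section $(C,\Lcal,v)$ of $K$ satisfies
\begin{enumerate}
\item[(a)] $\deg\Lcal\geq0$;
\item[(b)] $\deg\Lcal\geq\delta\cdot C$ if $v$ does not meet $\Sigma$.
\end{enumerate}
Then $\int_Zs_\lambda\bigl(c(K)^{-1}(1-\delta)^d\bigr)\geq0$ for every partition $\lambda$ of $d$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a square.} Let $R=(d^d)$. Let $T\subset\Gr(d,2d)$ be the Schubert variety of dimension $d^2-d$ dual to the Schubert class of the complement of $\lambda$ in $R$. Let $S$ be the tautological subbundle. By \cite{dJ} there is a smooth projective alteration $Z'\to Z\times T$ with a generically finite morphism to $(\PP^1)^{d^2}$.

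Put $K'=K\oplus S$ on $Z'$, and let $r>2d^2$ be its rank. Since $S$ is a subbundle of a trivial bundle, (a) and (b) hold for $K'$ with the cone $\Sigma\times S$. Put $\tilde c=c(K')^{-1}(1-\delta)^d$. By (S1), the number in the proposition is a positive multiple of $\int_{Z'}s_R(\tilde c)$.

\emph{Step 2: the Vandermonde class.} Let $P$ be the $d$-fold fibre power of $\PP(K')$ over $Z'$, with tautological classes $\zeta_1,\dots,\zeta_d$. Put
\[
b=\binom d2,\qquad \Delta=\prod_{i<j}(\zeta_i-\zeta_j).
\]
Then $P$ is the perfection of a projective homology manifold of dimension $2b+dr$. By \eqref{eq segre} we have $\pi_*\bigl(\zeta^{r-d+j-1}(\zeta-\delta)^d\bigr)=\tilde c_j$. Expanding both Vandermonde determinants gives
\begin{equation}\label{eq vandermonde}
\int_P\Delta^2\prod_{i=1}^d\zeta_i^{r-d}(\zeta_i-\delta)^d
=d!\int_{Z'}\det(\tilde c_{i+j-1})_{i,j\leq d}
=(-1)^b\,d!\int_{Z'}s_R(\tilde c).
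\end{equation}

Let $\phi_1,\dots,\phi_{d^2}$ be the pull-backs to $Z'$ of the point classes of the factors $\PP^1$. For $u\in\QQ_{\geq0}^{d^2}$ put $\phi=\sum u_j\phi_j$. Let $L$ be an ample class on $P$ which is invariant under the symmetric group $\mathfrak S_d$. For rational $\eta\geq0$ put
\[
\Omega=\prod_{i=1}^d(\zeta_i+\phi+\eta L)^{r-d}(\zeta_i-\delta+\phi+\eta L)^d,
\qquad
\Phi_\eta(u)=(-1)^b\int_P\Delta^2\,\Omega .
\]
We have to show that $\Phi_0(0)\geq0$.

\emph{Step 3: $\Phi_\eta(u)\neq0$ for $\eta>0$.} Let $\Sigma_P\subset P$ be the set of points with at least one coordinate in $\Sigma\times S$. Then
\[
\dim\Sigma_P\leq 2b+dr-2d^2<d(r-d).
\]
By (a), the $d(r-d)$ factors $\zeta_i+\phi+\eta L$ of $\Omega$ are ample. By (b), the other factors are ample on every closed subvariety disjoint from $\Sigma_P$. By Lemma~\ref{lem lefschetz}, the pairing $\int_P\alpha\beta\,\Omega$ on $H^{2b}(P)$ is non-degenerate.

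This pairing is $\mathfrak S_d$-invariant, so it is non-degenerate on the subspace of alternating classes. The monomials in the $\zeta_i$ with exponents less than $r$ form a basis of $H^*(P)$ over $H^*(Z')$. An alternating class only involves monomials with distinct exponents. So the alternating classes of degree $2b$ are the multiples of $\Delta$. Hence $\Phi_\eta(u)\neq0$.

\emph{Step 4: the sign.} The polynomial $\Phi_\eta$ has rational coefficients. It has degree at most one in each $u_j$, since $\phi_j^2=0$. If its sign changed when one variable is changed, it would have a rational zero in between. By Step~3, for $\eta>0$ it therefore has constant sign on $\QQ_{\geq0}^{d^2}$.

We compute the part of degree $d^2$ of $\Phi_0$. As $\dim Z'=d^2$, we may put $\delta=0$ and $c(K')=1$ for this purpose. The class $\Delta$ is unchanged if all $\zeta_i$ are replaced by $\zeta_i+\phi$. So the computation \eqref{eq vandermonde} shows that this part is
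\[
d!\int_{Z'}s_R\bigl((1-\phi)^{-r}\bigr).
\]
By (S2) this is a positive multiple of $u_1\cdots u_{d^2}$. The coefficient of this monomial stays positive for small $\eta>0$. For such $\eta$ we get $\Phi_\eta(x,\dots,x)>0$ for large $x$, and hence $\Phi_\eta(0)>0$. Now let $\eta\to0$.
\end{proof}

\begin{corollary}\label{cor nonneg}
For every Barsotti-Tate group over a projective variety $Z$ and every $\lambda$, we have $n_\lambda(Z)\geq0$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop schur} to $K_n$ for large $n$, with $\delta=0$ and $\Sigma$ the zero section. Conclude by Lemma~\ref{lem Kn}.
\end{proof}

\begin{example}\label{ex MB}
The following extends the construction of \cite{MB81}. Let $E$ be a supersingular elliptic curve. The tautological subbundle $S\subset\Lie(E^{2d})\otimes\Ocal$ on $\Gr(d,2d)$ is the Lie algebra of a finite flat subgroup of $\alpha_p^{2d}\subset E^{2d}$. Let $A$ be the quotient. There is an exact sequence
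\[
0\to\Ocal^{2d}/S\to\Lie A\to\sigma^*S\to0 .
\]
Hence $\hw$ has the Chern classes of $\sigma^*S^\vee$, and $\det\omega$ is ample. On each Schubert variety of dimension $d$ exactly one $n_\lambda$ is non-zero, and every $\lambda$ occurs. So the inequalities of Corollary~\ref{cor nonneg} cannot be improved.
\end{example}

\section{Wronskians and the Newton stratification}\label{sect wronski}

\subsection{Cyclic vectors}
For a section $v$ of $M$ and $0\leq j\leq h$ let
\[
w_j(v)=v\wedge Fv\wedge\dots\wedge\widehat{F^{h-j}v}\wedge\dots\wedge F^hv\ \in\ \det M .
\]
Modulo $p^N$ it only depends on $v$ modulo $p^N$. It is homogeneous:
\[
w_j([a]v)=[a^{m_j}]w_j(v),\qquad m_j=\sum_{0\leq i\leq h,\ i\neq h-j}p^i .
\]

Consider a geometric point of $Z$ and a vector $v$ with $w_0(v)\neq0$. Then $v$ is a cyclic vector of the isocrystal. By Cramer's rule it satisfies $\sum_j(-1)^jw_j(v)F^{h-j}v=0$. Hence the Newton polygon is the lower convex hull of the points
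\begin{equation}\label{eq polygon}
\bigl(j,\ \val w_j(v)-\val w_0(v)\bigr),\qquad 0\leq j\leq h;
\end{equation}
see \cite{demazure}~Ch.~IV. Let $\Sigma_m\subset M/p^mM$ be the cone defined by $w_0(v)\equiv0\bmod p^m$.

\begin{lemma}\label{lem codim}
For every $c$ there is an $m$ such that $\Sigma_m$ has codimension at least $c$ in every fibre over $Z$.
\end{lemma}
\begin{proof}
The points of $Z$ where the codimension is less than $c$ form a closed set, by semicontinuity of the fibre dimension of a cone. These sets decrease with $m$. Since $Z$ is Noetherian, it suffices to show that the codimension is unbounded at each geometric point.

Suppose it is bounded at some geometric point. Then it is eventually constant. From then on, every component of $\Sigma_{m+1}$ of minimal codimension is the preimage of such a component of $\Sigma_m$. There are finitely many of these, so one of them persists for all $m$. Thus $w_0$ vanishes identically on some coset $v_0+p^mM$.

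Choose a basis $e_i$ of $M$ and put $v=v_0+p^m\sum x_ie_i$ with $x_i\in W(\FF_{p^h})$. Then
\[
F^jv=F^jv_0+p^m\sum_i\sigma^j(x_i)F^je_i .
\]
For each $j$, the $F^je_i$ form a basis of the isocrystal. So $w_0(v)$ is a non-zero polynomial in the $h^2$ quantities $\sigma^j(x_i)$ with $0\leq j<h$. These tuples are Zariski dense, by the algebraic independence of the automorphisms of $W(\FF_{p^h})[1/p]$. This is a contradiction.
\end{proof}

\subsection{The degree of a cyclic vector}

\begin{proposition}\label{prop wronski}
Let $D$ be an effective Cartier divisor on $Z$ disjoint from $Z^\circ$, and let $c\geq1$. There are an integer $N$, a rational number $\varepsilon>0$, and a cone $\Sigma\subset M/p^NM$ of codimension at least $c$ in every fibre, with the following property. If $(C,\Lcal,v)$ is a test section of $M/p^NM$ such that $C$ meets $Z^\circ$ and $v$ is not contained in $\Sigma$, then
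\[
\deg\Lcal\ \geq\ \varepsilon\,D\cdot C .
\]
\end{proposition}
\begin{proof}
Choose $m$ as in Lemma~\ref{lem codim}. Put $N=m+h$, and let $\Sigma$ be the preimage of $\Sigma_m$. Let $\nu\colon[0,h]\to[0,h]$ be the Newton polygon on $Z^\circ$. Let $J\ni0,h$ be the set of abscissae of its vertices.

For $0\leq a<m$ let $T_a\subset M/p^NM$ be the cone over the whole of $Z$ defined by
\[
\val w_j(v)\geq a+\nu(j)\qquad(0\leq j\leq h).
\]
On the perfect scheme $T_a$ consider
\[
g_a(v)=\prod_{j\in J}\bigl(p^{-a-\nu(j)}w_j(v)\bmod p\bigr).
\]
It is a section of $(\det\bar M)^{\otimes|J|}$, homogeneous of degree $m_J=\sum_{j\in J}m_j$.

If $g_a(v)\neq0$ at a point, then \eqref{eq polygon} shows that the Newton polygon at that point is $\nu$. So $g_a$ vanishes at all points of $T_a$ above $D$. Cover $Z$ by finitely many affine open sets on which $D$ is principal. On each of them a power of $g_a$ is divisible by the equation of $D$. Let $q$ be an exponent which works for all these sets and all $a$.

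Now let $(C,\Lcal,v)$ be as in the statement. At the generic point of $C$ we have $a:=\val w_0(v)<m$, and the Newton polygon is $\nu$. By \eqref{eq polygon}, $v$ lies generically in $T_a$ and $g_a(v)\neq0$. Since $T_a$ is closed, $v$ lies in $T_a$ everywhere.

Thus $g_a(v)^q$ is a non-zero section of $\Lcal^{qm_J}\otimes(\det\bar M)^{\otimes q|J|}$ whose divisor is at least the pull-back of $D$. By \eqref{eq flat}, $\det\bar M$ has degree zero. Hence $qm_J\deg\Lcal\geq D\cdot C$, and we take $\varepsilon=1/(qm_J)$.
\end{proof}

For $n\geq N$ there is a surjection $K_n\to(M/p^NM)\otimes\Hcal^{-1/p^n}$. Let $\Sigma^{(n)}\subset K_n$ be the preimage of $\Sigma$. It has codimension at least $c$ in every fibre. Since $\Hcal$ is ample, we obtain the following.

\begin{corollary}\label{cor wronski}
For $n\geq N$, the conclusion of Proposition~\ref{prop wronski} holds for $K_n$ and $\Sigma^{(n)}$, with an $\varepsilon$ independent of $n$.
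\end{corollary}

\section{The equality cases}\label{sect proofs}

\subsection{Extremal Barsotti-Tate groups}

\begin{proposition}\label{prop row}
Assume that $\det\omega$ is nef. Let $D\subset Z\setminus Z^\circ$ be a subvariety of dimension $d-1$, and let $a\geq0$. If $n_\lambda(Z)=0$ whenever $\lambda_1>a$, then $n_\kappa(D)=0$ whenever $\kappa_1\geq a$.
\end{proposition}
\begin{proof}
We may assume $a<d$. Replace $Z$ by a smooth projective alteration, and $D$ by a prime divisor which maps onto it. This multiplies all numbers by positive integers.

Apply Corollary~\ref{cor wronski} with $c=1$. On $\PP(K_n)$ the class $\zeta-\varepsilon D$ is non-negative on all curves which meet a certain dense open set. In particular it is non-negative on general complete intersection curves. The classes $\zeta$ and $c_1(\hw)$ are nef, so they are limits of ample classes. If $r$ is the rank of $K_n$, we get
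\[
\int_{\PP(K_n)}(\zeta-\varepsilon D)\,\zeta^{r-1+a}\,c_1(\hw)^{d-a-1}\geq0 .
\]
Use \eqref{eq segre} and let $n\to\infty$. This gives
\[
\int_Zc_{a+1}(\hw)\,c_1(\hw)^{d-a-1}\ \geq\ \varepsilon\int_Dc_a(\hw)\,c_1(\hw)^{d-a-1}.
\]
By (S3) the left hand side is zero. The right hand side is a combination with positive coefficients of all $n_\kappa(D)$ with $\kappa_1\geq a$. We conclude by Corollary~\ref{cor nonneg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rigid}, first assertion]
Let $\lambda$ be the partition with $n_\lambda(Z)\neq0$. Suppose that the Newton polygon is not constant. By the purity theorem \cite{dJO}, $Z\setminus Z^\circ$ has a component $D$ of dimension $d-1$. Let $\kappa$ be a partition of $d-1$. We claim that $n_\kappa(D)=0$.

If $\kappa\not\subset\lambda$, then $\int_Zc_1(\hw)s_\kappa(c(\hw))=0$ by (S3). A multiple of $c_1(\hw)$ is an effective divisor containing $D$. By Corollary~\ref{cor nonneg} all its components contribute non-negatively, so $n_\kappa(D)=0$.

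If $\kappa\subset\lambda$, then $\kappa$ is obtained from $\lambda$ by removing one box. As $d\geq2$, this box is not in both the first row and the first column. So $\kappa_1=\lambda_1$ or $\kappa'_1=\lambda'_1$. The claim follows from Proposition~\ref{prop row}, applied to $X$ or to $X^\vee$.

By (S3) the claim gives $\int_Dc_1(\hw)^{d-1}=0$. This contradicts the ampleness of $\det\omega$.
\end{proof}

We derive the formulas of the introduction. On a surface the two inequalities say $|2\ch_2(\hw)|\leq c_1(\hw)^2$. This is $|c_1(\omega)^2-2c_2(\omega)|\leq\frac{p+1}{p-1}c_1(\omega)^2$, which is \eqref{eq surface}. If $X\cong X^\vee$, then $\ch_2(\omega)=0$ by \eqref{eq flat}. So $6c_3=c_1^3+12\ch_3$ holds for both $\omega$ and $\hw$, and $c_3(\hw)\geq0$ becomes \eqref{eq threefold}.

\subsection{Isogeny leaves of Abelian schemes}
We need the projection of the almost product structure to the central leaf, extended to a projective model. In the next lemma, open Newton strata refer to $A[p^\infty]$.

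\begin{lemma}\label{lem fibration}
Let $A$ be an Abelian scheme over $Z$. There are a smooth projective alteration $Z_1\to Z$ and a surjection $f\colon Z_1\to B$ onto a projective variety with a very ample line bundle $\Ocal_B(1)$, such that
\begin{enumerate}
\item $Z_1^\circ=f^{-1}(B^\circ)$ for an open subset $B^\circ\subset B$;
\item $f^*\Ocal_B(1)$ is trivial on $Z_1^\circ$;
\item over every subvariety of a fibre of $f$, $A$ is isogenous to a constant Abelian scheme.
\end{enumerate}
\end{lemma}
\begin{proof}
Over an algebraic closure of $k(Z)$, the group $A[p^\infty]$ is isogenous to a Barsotti-Tate group defined over $k$. The kernel of such an isogeny is defined over a finite extension of $k(Z)$. By properness of the Hilbert scheme, it extends to a finite flat subgroup of $A$ over a smooth projective alteration $Z_1$. Let $A'$ be the quotient.

Since $Z_1$ is normal, $A'$ is polarisable. By Zarhin's trick, $A''=(A'\times A'^\vee)^4$ has a principal polarisation. After a finite \'etale cover of $Z_1$ it has a full level structure of some level at least $3$ and prime to $p$. Let $f$ be the map to the Siegel moduli space and $B$ its image. Then (1) is clear. Assertion (3) holds because a direct factor of a constant Abelian scheme is constant.

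A central leaf is closed in its Newton stratum (\cite{oort04}~2.2). So $A''[p^\infty]$ is geometrically fibrewise constant over $Z_1^\circ$. By \cite{oort04}~1.3, $A''[p]$ becomes constant over a finite surjective cover of $Z_1^\circ$. The Hodge bundle of $A''$ is trivial on this cover. Taking the norm, we see that its determinant is torsion on $Z_1^\circ$. This determinant is the pull-back of an ample line bundle on $B$ (\cite{FC}~V.2.3). A suitable power of that bundle satisfies (2).
\end{proof}

By (1) and (2), a closed subvariety of $Z_1$ lies in $Z_1^\circ$ if and only if it lies in a fibre over $B^\circ$. So the general isogeny leaves are the images in $Z$ of the irreducible components of the general fibres $f^{-1}(y)$. Here ``general'' means that $y\in B^\circ$ is a smooth point, that $f$ is flat over a neighbourhood of $y$, and that all components of $f^{-1}(y)$ are generically finite over their images in $Z$.

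If the Newton polygon is constant, then $B$ is a point by (2). So (3) completes the proof of Theorem~\ref{thm rigid}.

\begin{proof}[Proof of Theorem~\ref{thm leaf}]
We may replace $Z$ by $Z_1$. Let $e=\dim B$, and let $Z_y=f^{-1}(y)$ be a general fibre. If $e=0$, then $Y=Z$ and there is nothing to prove. Assume $e\geq1$.

By Lemma~\ref{lem fibration}~(2), $f^*\Ocal_B(1)\cong\Ocal(D-D')$ for effective divisors $D$ and $D'$ disjoint from $Z^\circ$. Let $\tilde B$ be the blow-up of $B$ at $y$. By flatness, $\tilde Z=Z\times_B\tilde B$ is the blow-up of $Z$ along $Z_y$. Its exceptional divisor is $E=Z_y\times\PP^{e-1}$. The class $f^*\Ocal_B(1)-E$ is nef, because $\Ocal_B(1)$ is very ample. So every curve $C\to\tilde Z$ which meets the preimage of $Z^\circ$ satisfies
\begin{equation}\label{eq seshadri}
D\cdot C\ \geq\ f^*\Ocal_B(1)\cdot C\ \geq\ E\cdot C .
\end{equation}

Apply Corollary~\ref{cor wronski} to $D$ with $c=2d^2$, and let $n\geq\max(N,2d^2)$. Pull $K_n$ back to $\tilde Z$. Let $\tilde\Sigma$ be the union of the zero section and the part of $\Sigma^{(n)}$ above $E$. This is a cone of codimension at least $2d^2$ in every fibre.

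We check the hypotheses of Proposition~\ref{prop schur} for $\delta=\varepsilon E$. Hypothesis (a) is Lemma~\ref{lem Kn}~(1). For (b), let $(C,\Lcal,v)$ be a test section which does not meet $\tilde\Sigma$. If $C$ does not meet $E$, then $\delta\cdot C=0$ and (a) suffices. If $C$ meets $E$, then it meets the preimage of $Z^\circ$, and $v$ is not contained in $\Sigma^{(n)}$. By Corollary~\ref{cor wronski} and \eqref{eq seshadri},
\[
\deg\Lcal\geq\varepsilon\,D\cdot C\geq\delta\cdot C .
\]
So Proposition~\ref{prop schur} applies. As $\varepsilon$ does not depend on $n$, we can let $n\to\infty$ and obtain
\begin{equation}\label{eq twisted}
\int_{\tilde Z}s_\lambda\bigl(c(\hw)(1-\varepsilon E)^d\bigr)\geq0 .
\end{equation}

Let $j\geq1$, and let $\alpha$ be a class of degree $2(d-j)$ on $Z$. Then $\int_{\tilde Z}(-E)^j\alpha$ equals $-\int_{Z_y}\alpha$ if $j=e$, and zero otherwise. Expanding \eqref{eq twisted} by (S1) and (S2) gives
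\[
n_\lambda(Z)\ \geq\ \varepsilon^e\sum_{\kappa\subseteq\lambda,\ |\kappa|=d-e}a_{\lambda\kappa}\int_{Z_y}s_\kappa(c(\hw))
\]
with positive integers $a_{\lambda\kappa}$. By Corollary~\ref{cor nonneg}, every component of $Z_y$ contributes non-negatively to every term. So if $n_\lambda(Z)=0$, all these contributions vanish. If $e=d$, the only term is $\kappa=\emptyset$, and it is positive.
\end{proof}

\subsection{Shimura varieties}

\begin{proof}[Proof of Corollary~\ref{cor shimura}]
Let $Y\subset Z$ be a general isogeny leaf. The Hodge line bundle is ample on $Y$. By (S3), $n_\kappa(Y)>0$ for some partition $\kappa$ of $\dim Y$. By Theorem~\ref{thm leaf}, $\kappa\not\subseteq\lambda$. Hence $\dim Y\geq\iota(\lambda)$.

By Lemma~\ref{lem fibration}~(3), the Abelian scheme is isogenous to a constant one over a variety $Y_1$ which is generically finite over $Y$. Choose a closed point of $Y_1$ at which this map is quasi-finite, and let $X_0$ be the Barsotti-Tate group at that point. The complete local ring of $Y_1$ is reduced. So its spectrum maps finitely to the isogeny leaf
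\[
\mathfrak I_G(X_0)=\mathfrak I(X_0)\cap\mathfrak{Def}_G(X_0)
\]
of \cite{hamacher}~\S3.1. By \cite{hamacher}~\S5 this leaf has dimension $\langle\rho,\mu-\overline\nu(\mathbf b)\rangle-\frac12\defect(\mathbf b)$. This number is therefore at least $\dim Y$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem{BBM} P.~Berthelot, L.~Breen, W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. \textbf{930}, Springer, 1982.
\bibitem{BS} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).
\bibitem{BG} S.~Bloch, D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971).
\bibitem{CG} S.~Cooper, W.~Goldring, \emph{Hodge-Chern classes and strata-effectivity in tautological rings}, arXiv:2404.05727.
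\bibitem{dJ} A.~J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996).
\bibitem{dJO} A.~J. de Jong, F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000).
\bibitem{deligne} P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. \textbf{569}, Springer, 1977.
\bibitem{DPS} J.-P. Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994).
\bibitem{demazure} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. \textbf{302}, Springer, 1972.
\bibitem{EvdG} T.~Ekedahl, G.~van der Geer, \emph{Cycle classes of the E-O stratification on the moduli of abelian varieties}, arXiv:math/0412272.
\bibitem{FC} G.~Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.
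\bibitem{FM} M.~Fulger, T.~Murayama, \emph{Seshadri constants for vector bundles}, J. Pure Appl. Algebra \textbf{225} (2021).
\bibitem{FL} W.~Fulton, R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983).
\bibitem{griffiths} P.~Griffiths, \emph{Periods of integrals on algebraic manifolds III}, Publ. Math. IH\'ES \textbf{38} (1970).
\bibitem{hamacher} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti-Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017).
\bibitem{LS} M.~Larson, A.~Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.
\bibitem{macdonald} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem{MB81} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque \textbf{86} (1981).
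\bibitem{MB85} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).
\bibitem{oort00} F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000).
\bibitem{oort04} F.~Oort, \emph{Foliations in moduli spaces of abelian varieties}, J. Amer. Math. Soc. \textbf{17} (2004).
\bibitem{tsuzuki} N.~Tsuzuki, \emph{Constancy of Newton polygons of $F$-isocrystals on Abelian varieties and isotriviality of families of curves}, J. Inst. Math. Jussieu \textbf{20} (2021).
\bibitem{VZ} E.~Viehweg, K.~Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. \textbf{66} (2004).
\bibitem{yang} D.~Yang, \emph{Positivity of automorphic vector bundles on unitary Shimura varieties}, arXiv:2503.08119.
\end{thebibliography}

\end{document}
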